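\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\Pb}{\overline{\Pi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Closed ideals and Levin's problem]
{Closed ideals in the polydisc algebra and Levin's problem on translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the functions of the polydisc algebra that generate the
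ideal of their zero set, when this set lies in countably many facets of
the polydisc. We then answer Levin's question about Nyman's completeness
theorem in several variables. The natural criterion is true for uniform
approximation of Laplace transforms, and it is true in $L^1(\R_+^n)$ for
exponentially decaying functions. For general integrable functions it is
false as soon as $n\ge2$, and no condition on the order of magnitude of
the Laplace transform can replace it.
\end{abstract}
\maketitle

\section{Introduction}

The polydisc algebra $A(\D^n)$ is the Banach algebra of functions that
are continuous on $\Db^n$ and holomorphic in $\D^n$, with the supremum
norm. For $f\in A(\D^n)$, let $Z_f$ be the zero set of $f$ in $\Db^n$,
and let $\cJ(Z_f)$ be the ideal of all functions vanishing on $Z_f$.
Suppose that $f$ is either zero-free in $\D^n$ or identically zero.
Following Hedenmalm \cite{H1}, we call $f$ \emph{BR-outer} if
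$$\overline{fA(\D^n)}=\cJ(Z_f).$$
When $n=1$, the Beurling--Rudin theorem \cite{R1} shows that a nonzero
function is BR-outer exactly when it is outer. The Beurling--Rudin
description of closed ideals was carried over to algebras of smoother
functions by Korenblum \cite{Kor}, Matheson \cite{Mat} and Bouya
\cite{Bou}, among others. Their proofs combine the resolvent method with
the splitting of an outer function into factors attached to arcs of the
circle. In several variables this splitting is unavailable, because
cutting off $\log|f|$ on the torus destroys pluriharmonicity. Outerness
is also no longer sufficient, by an example of Rudin
\cite[Section 4.4]{R2}.

The classical test case comes from harmonic analysis. Put
$\R_+=[0,\infty)$ and $\Pi=\{\re z>0\}$. The Laplace transform
$$\hat f(z)=\int_{\R_+^n}e^{-z\cdot t}f(t)\,dt\qquad(z\in\Pb^n)$$
of $f\in L^1(\R_+^n)$ belongs to the algebra $A_0$ of functions that are
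continuous on $\Pb^n$, holomorphic in $\Pi^n$, and vanish at infinity.
We extend $f$ by zero, and we call $f$ \emph{complete} if the translates
$f(\cdot-s)$, $s\in\R_+^n$, span a dense subspace of $L^1(\R_+^n)$.
Equivalently, $f$ generates a dense ideal of this convolution algebra.
For $n=1$, Nyman \cite{Nym} proved that $f$ is complete if and only if
$\hat f$ has no zeros in $\Pb$ and $0$ lies in the support of $f$; see
also Gurarii and Levin \cite{GL}. Levin \cite{Lev} asked for the
corresponding theorem in two variables.

A \emph{facet} of $\Db^n$ is a set $\{z_j=\zeta\}$ with $\zeta\in\T$,
and a \emph{face} is a nonempty intersection of facets. The Cayley
transform identifies $A_0$ with the ideal of the union of the $n$ facets
$\{z_j=1\}$. Hedenmalm \cite{H1} characterized the BR-outer functions of
$A(\D^2)$ whose zeros lie in a single facet. For the two facets of
Levin's problem he obtained a sufficient condition, namely the uniform
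estimate $\log|\hat f(z)|=o(|z|)$ on $\Pb^2$. In \cite{H2} he proved
completeness theorems in $L^1$ under additional hypotheses. Bouya,
El-Fallah and Kellay \cite{BEK} studied the same kind of question in
weighted analytic Beurling algebras on the bidisc. To our knowledge, no
necessary and sufficient condition was known for two intersecting facets,
even in the supremum norm.

Our first theorem treats any countable family of facets, in any
dimension. For $S\subset\{1,\dots,n\}$ we write points as $(z,w)$, where
$z$ collects the coordinates indexed by $S$ and $w$ those indexed by the
complement $S^c$.

\begin{theo}\label{thA}
Let $E_1,\dots,E_n\subset\T$ be at most countable, and let $f\in A(\D^n)$
satisfy
$$Z_f\subset Y:=\bigcup_{j=1}^n\{z\in\Db^n:\ z_j\in E_j\}.$$
Then $f$ is BR-outer if and only if the following two conditions hold.
\begin{enumerate}
\item[(i)] For every $S\ne\emptyset$, every $\zeta\in\prod_{j\in S}E_j$
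and every $w\in\Db^{S^c}$ with $f(0,w)\ne0$,
\begin{equation}\label{radial}
\lim_{r\to1^-}(1-r)\log|f(r\zeta,w)|=0.
\end{equation}
\item[(ii)] The restriction of $f$ to each facet $\{z_j=\zeta\}$,
$\zeta\in E_j$, is BR-outer.
\end{enumerate}
If $Z_f$ is a union of faces $\{\zeta\}\times\Db^{S^c}$ with
$\zeta\in\prod_{j\in S}E_j$, then {\rm(i)} implies {\rm(ii)}.
\end{theo}

For $n=2$, condition (ii) says that the restrictions are outer or zero.
For $n=1$ the theorem is the familiar description of outer functions with
countably many zeros; compare \cite{BG,AZ}.

We return to translates, and write $|t|=\sum|t_j|$. Consider the
following conditions on $f\in L^1(\R_+^n)$.
\begin{enumerate}
\item[(a)] $\hat f$ has no zeros in $\Pb^n$.
\item[(b)] For every $S\neq\emptyset$ and every $w\in\Pb^{S^c}$, the
origin of $\R^S$ lies in the support of the partial Laplace transform
$$s\mapsto\int_{\R_+^{S^c}}e^{-w\cdot t}f(s,t)\,dt .$$
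\end{enumerate}
Both are plainly necessary for completeness, and for $n=1$ they are
Nyman's conditions.

\begin{theo}\label{thB}
Let $f\in L^1(\R_+^n)$.
\begin{enumerate}
\item The ideal $\hat fA_0$ is dense in $A_0$ if and only if {\rm(a)} and
{\rm(b)} hold.
\item Suppose that $\int|f(t)|e^{\sigma|t|}dt<\infty$ for some
$\sigma>0$. Then $f$ is complete if and only if {\rm(a)} and {\rm(b)}
hold.
\end{enumerate}
\end{theo}

In particular, this settles the completeness problem for compactly
supported functions. In contrast with the case $n=1$, some assumption
beyond integrability is needed in the second assertion.

\begin{theo}\label{thC}
Let $n\ge2$ and $0<\varepsilon<1$. There is a function $f\in L^1(\R_+^n)$
which is not complete, although
$$\Big|\hat f(z)\prod_{j=1}^n(1+z_j)-1\Big|\le\varepsilon
\qquad(z\in\Pb^n).$$
This function satisfies {\rm(a)} and {\rm(b)}.
\end{theo}

The function $e^{-|t|}$ is complete and has transform
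$\prod(1+z_j)^{-1}$. Hence completeness in $L^1(\R_+^n)$ cannot be
decided by any condition on the order of magnitude of $\hat f$. We do not
determine the weakest decay under which (a) and (b) suffice. In
particular, the case of power decay is left open.

Theorem \ref{thA} is reduced in Section 2 to an approximation theorem
near one face, whose proof is given in Section 5. That proof adapts
Vitushkin's localization operator (see \cite{Gam}) so that it preserves
positivity of the real part. The resulting functions take the place of
the partial outer factors used in \cite{Kor,Mat,Bou}. Theorem \ref{thB}
is proved in Section 3. Theorem \ref{thC} is proved in Section 4, by
means of a quantitative form of the Wiener--Pitt phenomenon; see
\cite{Nik} for that circle of ideas.

\section{Main approximation result in the polydisc algebra}

Let $f\in A(\D^n)$ have no zeros in $\D^n$, with $\|f\|_\infty\le1$, and
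put $\Omega=\Db^n\setminus Z_f$. By Hurwitz's theorem, if one coordinate
of a point of $\Omega$ is replaced by a point of $\D$, the new point is
again in $\Omega$. In particular $\Omega$ is star-shaped, so we can
define on $\Omega$
$$h=-\log f,\qquad u=\re h\ge0 .$$
Let $\cP$ be the cone of continuous functions on $\Omega$ that are
holomorphic in $\D^n$ and have nonnegative real part. Neighborhoods are
always taken relative to closed polydiscs.

\begin{theo}\label{face}
Let $S\ne\emptyset$ and $\zeta\in\T^S$, and suppose that \eqref{radial}
holds whenever $f(0,w)\ne0$. Let $w^0\in\Db^{S^c}$ satisfy
$f(0,w^0)\neq0$. Then there are a neighborhood $W$ of $w^0$ and, for
$0<r<1$, open neighborhoods $N_r$ of $\zeta$ and functions $V_r\in\cP$
such that
\begin{enumerate}
\item $u\le\re V_r$ on $\Omega\cap(N_r\times W)$;
\item $V_r(z,w)\to0$ as $r\to1$, for every $(z,w)\in\Omega$ such that
$z_j\ne\zeta_j$ for all $j\in S$.
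\end{enumerate}
\end{theo}

\begin{proof}[\bf Proof of Theorem \ref{thA}]
We may assume that $\|f\|_\infty\le1$. The functions $f^{1/k}=e^{-h/k}$,
extended by zero, belong to $\cJ(Z_f)$.

\emph{Necessity.} Let $f$ be BR-outer, and put
$f_0(\lambda)=f(\lambda\zeta,w)$, where $f(0,w)\ne0$. Then $f_0^{1/2}$
is a uniform limit of multiples of $f_0$. So the inner factor of $f_0$
divides its own square root, and $f_0$ is outer. This gives
\eqref{radial}. Next, let $g$ be a function of the algebra of a facet
$\Phi$ that vanishes on $Z_f\cap\Phi$. Regard $g$ as a function of $n$
variables. Then $gf^{1/k}\in\cJ(Z_f)$, and $gf^{1/k}\to g$ uniformly on
$\Phi$. This gives (ii).

\emph{Sufficiency.} Let $g\in\cJ(Z_f)$, and let $\nu$ be a complex
measure on $\Db^n$ that annihilates $fA(\D^n)$. We must show that
$\int g\,d\nu=0$.

List the facets that make up $Y$ as $\Phi_1,\Phi_2,\dots$. The indicator
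of $\{z_j=\zeta\}$ is the bounded pointwise limit of the powers of
$(1+\bar\zeta z_j)/2$. Therefore the restriction $\nu_l$ of $\nu$ to
$\Phi_l\setminus\bigcup_{i<l}\Phi_i$ also annihilates $fA(\D^n)$, and
$\int g\,d\nu_l=0$ by (ii). Replacing $\nu$ by $\nu-\sum\nu_l$, we may
assume that $|\nu|(Y)=0$.

Call a set $N\subset\Db^n$ \emph{good} if for every $\varepsilon>0$ there
is $V\in\cP$ with
$$\int_\Omega\min(1,|V|)\,d|\nu|<\varepsilon
\qquad\text{and}\qquad \sup_{N\cap\Omega}(u-\re V)<\infty .$$
Adding the functions $V$, we see that a finite union of good sets is
good. Let $K$ be the set of points that have no good neighborhood. Then
$K$ is closed, $K\subset Z_f$, and every compact set disjoint from $K$ is
good.

Suppose that $K\ne\emptyset$. Call a face
$\Phi=\{\zeta\}\times\Db^{S^c}$ admissible if
$\zeta\in\prod_{j\in S}E_j$. By Baire's theorem, some admissible face
contains a nonempty relatively open subset $K'$ of $K$. Choose $\Phi$
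and $K'$ so that the cardinality of $S$ is as large as possible. If
$f(0,w)=0$, then $(0,w)\in Y$, so that $w_i\in E_i$ for some $i\notin S$.
If this happened at every point $(\zeta,w)$ of $K'$, a second application
of Baire's theorem would contradict the choice of $S$. Thus $K'$ contains
a point $p=(\zeta,w^0)$ with $f(0,w^0)\neq0$.

Apply Theorem \ref{face}, and take a compact neighborhood
$N\subset\Db^S\times W$ of $p$ with $N\cap K\subset\Phi$. Since
$|\nu|(Y)=0$, for given $\varepsilon>0$ we can fix $r$ so that
$\int\min(1,|V_r|)\,d|\nu|<\varepsilon/2$. The compact set
$N\setminus(N_r\times\Db^{S^c})$ does not meet $K$, so it is good. Let
$V$ correspond to this set and to $\varepsilon/2$. The function $V+V_r$
shows that $N$ is good, which contradicts $p\in K$.

Hence $K=\emptyset$ and $\Db^n$ is good. We obtain a sequence
$V^{(k)}\in\cP$ that tends to zero in $|\nu|$-measure and for which each
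$e^{-V^{(k)}}/f$ is bounded on $\Omega$. The function $ge^{-V^{(k)}}/f$,
extended by zero, belongs to $A(\D^n)$. Consequently
$$\int g\,d\nu=\lim_{k\to\infty}\int_\Omega ge^{-V^{(k)}}d\nu=0 .$$

Finally, suppose that (i) holds and that $Z_f$ is a union of admissible
faces. The restriction of $f$ to a facet either vanishes identically or
has the same two properties in $n-1$ variables. So (ii) follows by
induction on $n$.
\end{proof}

\begin{rem}
Countability cannot be dropped, even for $n=1$, because \eqref{radial}
does not detect a singular inner factor whose measure has no atoms.
\end{rem}

\section{Completeness of translates}

In this section $\one=(1,\dots,1)$, $\jb z=1+|z|$ and $x_j=\re z_j$.

\subsection{Uniform approximation}

We first restate the support condition.

\begin{lem}\label{support}
Let $g\in L^1(\R_+^d)$, and suppose that $\hat g$ has no zeros in
$\Pi^d$. Then $0$ lies in the support of $g$ if and only if
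$\log|\hat g(x\one)|=o(x)$ as $x\to+\infty$.
\end{lem}

\begin{proof}
Assume that $\|g\|_1\le1$, and put $v=-\log|\hat g|$. For $y\in\R^d$, the
function $\lambda\mapsto v(\lambda\one+iy)$ is nonnegative and harmonic
in $\Pi$. Hence $a=\lim_{x\to\infty}v(x\one+iy)/x$ exists, and
$v(\lambda\one+iy)\ge a\re\lambda$. By Harnack's inequality, $a$ does not
depend on $y$. Now $\hat g(\lambda\one+iy)$ is the Laplace transform of
the image of $g(t)e^{-iy\cdot t}dt$ under $t\mapsto|t|$. By the
Paley--Wiener theorem, this image vanishes on $[0,a)$. Thus
$\int_{|t|<a}g(t)e^{-iy\cdot t}dt=0$ for every $y$, and $g=0$ a.e.\ on
$\{|t|<a\}$. Conversely, if $g=0$ on $\{|t|<a'\}$, then
$v(x\one)\ge a'x$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thB}(1)]
Condition (a) is clearly necessary, so we assume it. The functions
$e_R=\prod_jR/(R+z_j)$ form an approximate identity of $A_0$ as
$R\to\infty$. Hence $\hat fA_0$ is dense in $A_0$ exactly when the Cayley
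transform of $\hat f$ is BR-outer. Its zero set is the union of the
facets $\{z_j=1\}$. By Theorem \ref{thA}, with $E_j=\{1\}$, it is
BR-outer if and only if $\log|\hat f(x\one,w)|=o(x)$ for all
$S\ne\emptyset$ and all $w\in\Pb^{S^c}$. By Lemma \ref{support}, this is
condition (b).
\end{proof}

\subsection{A family of cyclic multipliers}

Let $\cS$ be the space of Laplace transforms of Schwartz functions
supported in $\R_+^n$, with the Schwartz topology. It consists of the
functions holomorphic in $\Pi^n$ and smooth on $\Pb^n$ all of whose
derivatives decrease rapidly. Let $\cM$ be the algebra obtained by asking
instead that each derivative have at most polynomial growth. We call
$M\in\cM$ \emph{cyclic} if $M\cS$ is dense in $\cS$. A product of two
elements of $\cM$ is cyclic if and only if both factors are. A cyclic
function of fewer variables remains cyclic as a function of $n$
variables, since tensor products span a dense subspace of $\cS$.

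Put
$$q(z)=\sum_{j=1}^n(1+z_j)^{1/2},\qquad\text{so that}\qquad
\re q\asymp|q|\asymp\jb z^{1/2}.$$
The function $e^{-q}$ is cyclic. Indeed, let $\Lambda\in\cS'$ annihilate
$e^{-q}\cS$, and let $G\in\cS$. The function $s\mapsto\Lambda(e^{-sq}G)$
is holomorphic for $|\arg s|<\pi/4$, vanishes for $s\ge1$, and tends to
$\Lambda(G)$ as $s\to0^+$.

A function $K$ holomorphic near $\Pb^n$ will be called \emph{tame} if
$\re K\ge1$ and
$$|\partial^\alpha K(z)|\le C_\alpha\big(\jb z+|K(z)|\big)^{N_\alpha}$$
on $\Pb^n$, for every $\alpha$. No bound is imposed on the boundary
values of $K$ itself. For $0<\gamma\le1/2$ we have
$\re K^\gamma\ge|K|^\gamma/2$, and so $\exp(-K^\gamma)\in\cM$.

\begin{lem}\label{tame}
If $K$ is tame and $0<\gamma\le4^{-n-1}$, then $\exp(-K^\gamma)$ is
cyclic.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $K_j$ be the
tame function of $n-1$ variables obtained by setting $z_j=1$. By the
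induction hypothesis,
$$M=e^{-q}\prod_{j=1}^n\exp(-K_j^{4\gamma})$$
is cyclic. It suffices to show that, for $G_0\in\cS$ and $\eta>0$, the
function $G=e^{-\eta\sum z_j}MG_0$ lies in the closure of
$\exp(-K^\gamma)\cS$; one then lets $\eta\to0$.

The Schwarz--Pick lemma in the variable $z_j$ gives
$|K|\le C\jb z^2x_j^{-1}|K_j|$. Hence
$$|K|^\gamma\le C\big(\jb z^{6\gamma}+x_j^{-3\gamma}+|K_j|^{3\gamma}\big).$$
Since $6\gamma<1/2$, the first and third terms are absorbed by the decay
of $M$. So $A=G\exp(K^\gamma)$ satisfies, for all $j$, $\alpha$ and $m$,
\begin{equation}\label{Abound}
|\partial^\alpha A(z)|\le C_{\alpha,m}\jb z^{-m}
\exp\big(Cx_j^{-1/2}-\eta x_j\big)\qquad(z\in\Pb^n,\ x_j>0).
\end{equation}
By Cauchy's theorem,
$$a(t)=(2\pi)^{-n}\int_{\R^n}A(x+iy)e^{(x+iy)\cdot t}dy$$
does not depend on $x\in\R_+^n\setminus\{0\}$. Take $x$ on the $j$th
axis. Letting $x_j\to\infty$, we find that $a(t)=0$ when $t_j<\eta$. For
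$t_j\ge\eta$, the choice $x_j=1/t_j$ and integration by parts give
\begin{equation}\label{abound}
|a(t)|\le C_m\jb t^{-m}\exp\big(Ct_j^{1/2}\big).
\end{equation}

Choose a Gevrey function $\theta\in C_c^\infty(\R^n)$, equal to $1$ near
$0$, such that every derivative of its inverse Fourier transform
$\omega$ is $O(\exp(-|t|^{2/3}))$. Put $\omega_R(t)=R^n\omega(Rt)$ and
$a_R=\omega_R*a$. Then $a_R$ is the Schwartz function with Fourier
transform $\theta(y/R)A(iy)$. To see this, replace $a$ by
$a(t)e^{-x\cdot t}$ and let $x\to0$, using \eqref{abound} and dominated
convergence.

Let $\kappa(t)=\prod\kappa_0(t_j)$, where $\kappa_0$ is smooth, vanishes
on $(-\infty,0]$ and equals $1$ on $[\eta/2,\infty)$. If $t$ lies in the
support of $1-\kappa$, then $t_j\le\eta/2$ for some $j$. For $s$ in the
support of $a$ we then have $|t-s|\ge s_j/2\ge\eta/2$. By \eqref{abound},
$$\jb t^m|\partial^\alpha a_R(t)|\le C_m\int_{|v|\ge\eta/2}
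|\partial^\alpha\omega_R(v)|\jb v^me^{C|v|^{1/2}}dv
\longrightarrow0\qquad(R\to\infty).$$
Thus $(1-\kappa)a_R\to0$ in the Schwartz space. The Laplace transform
$A_R$ of $\kappa a_R$ belongs to $\cS$. On $i\R^n$, the function
$\exp(-K^\gamma)A_R$ differs from $\theta(y/R)G(iy)$ by a term that tends
to zero in the Schwartz space. Therefore $\exp(-K^\gamma)A_R\to G$ in
$\cS$.
\end{proof}

\subsection{Functions with exponential decay}

Let $f$ be as in Theorem \ref{thB}(2), and assume (a) and (b). After a
dilation and a normalization, $F=\hat f$ is holomorphic and bounded by
$1$ in $\{x_j>-2\text{ for all }j\}$. In particular $F\in\cM$. In this
subsection $h=-\log F$, which is holomorphic near $\Pb^n$, and
$u=\re h$. For $z\in\Pb^n$, let $\rho(z)$ be the largest $\rho\le1$ such
that $F$ has no zeros in the open polydisc of center $z$ and radius
$\rho$. Factoring $\lambda\mapsto F(z+\lambda\one)$ in the unit disc, we
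get
\begin{equation}\label{riesz}
u(z+\lambda\one)=u_0(\lambda)+
\sum_a\log\Big|\frac{1-\bar a\lambda}{\lambda-a}\Big|\qquad(|\lambda|<1).
\end{equation}
Here $u_0\ge0$ is harmonic, and the zeros $a$ satisfy $\re a<0$ and
$|a|\ge\rho(z)$.

\begin{lem}\label{K}
There is a tame function $K$ with $|K|\ge c\rho^{-1/2}$ on $\Pb^n$.
Moreover,
\begin{equation}\label{hbound}
|\partial^\alpha h(z)|\le C_\alpha\jb z^2\rho(z)^{-1-|\alpha|}
\qquad(z\in\Pb^n).
\end{equation}
\end{lem}

\begin{proof}
Write $\rho=\rho(z)$. The Schwarz--Pick lemma in $\Pi^n$ gives
$|h(z+\frac\rho2\one)|\le C\jb z^2/\rho$. The function $h$ extends, with
nonnegative real part, to the polydisc of center $z$ and radius $\rho$.
Hence the same bound holds on the polydisc of half that radius, and
Cauchy's estimates give \eqref{hbound}.

Put $k=2h-\sum_j\partial_jh$. Differentiate \eqref{riesz} at $0$ in the
real direction. Since $|\nabla u_0(0)|\le2u_0(0)\le2u(z)$, we obtain
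\begin{equation}\label{laguerre}
\re k(z)\ge\sum_a|\re a|\,\big(|a|^{-2}-1\big)\ge0 .
\end{equation}
Define
$$K(z)=1+\int_0^1k(z+s\one)\,s^{-1/2}ds .$$
Then $\re K\ge1$. Suppose that $\rho\le1/4$, and let $z^*$ be a zero of
$F$ with $\max_j|z_j^*-z_j|=\rho$. The coordinates of
$z'=z^*+2\rho\one$ have real part at least $\rho$. Applying
\eqref{laguerre} at $z'$ and keeping the term $a=-2\rho$, we get
$\re k(z')\ge3/(8\rho)$. By Harnack's inequality,
$\re k(z+s\one)\ge c/\rho$ for $\rho\le s\le2\rho$. Hence
$\re K(z)\ge c\rho^{-1/2}$. For $\rho>1/4$ this bound is trivial.

Finally, $\rho(z+s\one)\ge\max(s,\rho-s)\ge\rho/2$ for $0\le s\le1$. So
\eqref{hbound} yields
$|\partial^\alpha K|\le C_\alpha\jb z^2\rho^{-2-|\alpha|}
\le C_\alpha\jb z^2|K|^{4+2|\alpha|}$.
\end{proof}

Let $\tau$ be the holomorphic map from $\Pb^n$ into $\Pi^n$ given by
$$\tau(z)=z+\frac{1}{2q(z)}\one .$$

\begin{lem}\label{compare}
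For every $\gamma>0$ there are an integer $N$ and a constant $C$ such
that
$$u\le N\,u\circ\tau+C|K|^{\gamma/2}\qquad\text{on }\Pb^n .$$
\end{lem}

\begin{proof}
For $0<|\lambda|\le1/2$ and $|a|<1$ we have, with an absolute constant
$c>0$,
$$\Big|\frac{\lambda-a}{1-\bar a\lambda}\Big|\le
\frac{|a|+|\lambda|}{1+|a\lambda|}\le\max(|a|,|\lambda|)^{c}.$$
Together with \eqref{riesz} and Harnack's inequality for $u_0$, this
gives
$$u(z)\le C\Big(1+\frac{\log(1/\rho(z))}{\log(1/|\lambda|)}\Big)\,
u(z+\lambda\one).$$
Let $m=12/\gamma$. If $\rho(z)\ge\jb z^{-m}$, take $\lambda=1/(2q(z))$;
the factor in parentheses is then bounded. Otherwise take $\lambda=1/2$.
This gives
$$u(z)\le C\jb z^2\big(1+\log(1/\rho(z))\big)\le C\rho(z)^{-3/m}
\le C|K(z)|^{\gamma/2}.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thB}(2)]
Only sufficiency needs proof. We have $\re\tau_j\ge c\jb z^{-1/2}$. By
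Cauchy's estimates, for each $G\in\cS$ the map
$B\mapsto G\cdot(B\circ\tau)$ is continuous from $A_0$ to $\cS$. By
Theorem \ref{thB}(1), $e_R$ lies in the closure of $FA_0$. Hence
$G\cdot(e_R\circ\tau)$ lies in the closure of $(F\circ\tau)\cS$. Letting
$R\to\infty$, we see that $F\circ\tau$ is cyclic.

Take $\gamma=4^{-n-1}$, and let $N$ be given by Lemma \ref{compare}. By
Lemma \ref{tame}, the function
$$(F\circ\tau)^N\exp(-K^\gamma)=F\cdot\exp(h-Nh\circ\tau-K^\gamma)$$
is cyclic. By Lemma \ref{compare}, the last exponential has modulus at
most $C\exp(-|K|^\gamma/4)$. By Lemma \ref{K}, each derivative of its
exponent is bounded by a constant times a power of $\jb z+|K|$. So this
exponential belongs to $\cM$, and $F$ is cyclic. Schwartz functions
supported in $\R_+^n$ are dense in $L^1(\R_+^n)$. It follows that
$f*L^1(\R_+^n)$ is dense, that is, $f$ is complete.
\end{proof}

\section{Proof of Theorem \ref{thC}}

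We shall construct a nonzero bounded function that annihilates the
translates of $f$. It is obtained by successive corrections. Each
correction uses a new polynomial in the second variable whose supremum
norm is much smaller than its $\ell^1$ norm.

\subsection{Approximate Jordan chains}

For a finitely supported sequence $b$ on $\Z_+$ and a sequence $\xi$ on
$\Z$, put
$$\hat b(w)=\sum_tb(t)e^{-wt},\qquad
(b\star\xi)(t)=\sum_{t'}b(t')\xi(t+t').$$

\begin{lem}\label{chain}
Let $J\ge1$ and $\eta>0$. There are finitely supported sequences $b$ on
$\Z_+$ and $\xi_0,\dots,\xi_J$ on $\Z$ with the following properties:
$\|b\|_1=1$, $|\hat b|\le\eta$ on $\Pb$, $\xi_0$ is the indicator of
$\{0\}$, and, with $\xi_{-1}=0$,
$$\|\xi_j\|_\infty\le1,\qquad
\|b\star\xi_j-\xi_{j-1}\|_\infty\le\eta\qquad(0\le j\le J).$$
\end{lem}

\begin{proof}
For a large integer $M$, put $B=(J+1)M^{J+1}+1$ and
$$t_i=\sum_{l=1}^{J+1}i^{\,l}B^{l-1}\qquad(1\le i\le M).$$
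Call $t_{i_1}+\dots+t_{i_j}$ a $j$-sum; repetitions are allowed. For
$j\le J+1$, the digits of a $j$-sum in base $B$ are the first $J+1$ power
sums of the indices. By Newton's identities, they determine the indices
up to order.

We have $\log t_M=O_J(\log M)$. By the Salem--Zygmund inequality
\cite[Chapter 6]{Kah}, there are signs $\epsilon_i=\pm1$ such that
$$\sup_{w\in\Pb}\Big|\sum_{i=1}^M\epsilon_ie^{-wt_i}\Big|
\le C\sqrt{M\log t_M}.$$
Let $b(t_i)=\epsilon_i/M$ and
$\xi_j(t_{i_1}+\dots+t_{i_j})=\epsilon_{i_1}\cdots\epsilon_{i_j}$, and
let these sequences vanish elsewhere. For large $M$ we have
$|\hat b|\le\eta$.

If $t$ is a $(j-1)$-sum, then $(b\star\xi_j)(t)=\xi_{j-1}(t)$. Otherwise
$t+t_i$ is a $j$-sum for at most one $i$. Indeed, suppose that
$t+t_i=\Sigma$ and $t+t_{i'}=\Sigma'$ are $j$-sums, with $i\neq i'$. Then
$\Sigma+t_{i'}=\Sigma'+t_i$, so $t_i$ occurs in $\Sigma$, and $t$ is a
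$(j-1)$-sum. Hence $\|b\star\xi_j-\xi_{j-1}\|_\infty\le1/M$, which is at
most $\eta$ for large $M$.
\end{proof}

\subsection{The successive corrections}

Let $X$ be the space of bounded Borel functions $\phi(s,t)$ on
$\R_+\times\Z$ that vanish for $s>1$, with the supremum norm. The
convolution algebra of finite measures on $\R_+\times\Z_+$ acts on $X$ by
$$(\mu\star\phi)(s,t)=\int\phi(s+s',t+t')\,d\mu(s',t').$$
We identify measures with their Laplace transforms in the variables
$(z,w)$, and write convolution as a product. The norms
$\|\mu\|_\sigma=\int e^{-\sigma s}d|\mu|$, $\sigma\ge0$, are
submultiplicative, and
$\|\mu\star\phi\|\le e^\sigma\|\mu\|_\sigma\|\phi\|$. Put
$$a_k(z)=\frac{5^k}{10^k+z}\qquad(k\ge0),$$
so that $\|a_k\|_0=2^{-k}$. For $i<k$, the quotient
$$\frac{a_i}{a_k}=5^{i-k}\Big(1+\frac{10^k-10^i}{10^i+z}\Big)$$
is a finite measure, and $\|a_i/a_k\|_{10^k}\le2\cdot5^{i-k}$. Also
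$\|a_k/a_{k+1}\|_0=2$.

We shall choose finitely supported sequences $b_1,b_2,\dots$ on $\Z_+$
with $\|b_k\|_1=1$, regarded as measures on $\{0\}\times\Z_+$. Set
$$F_k=a_0-\sum_{i=1}^ka_ib_i,\qquad Q_k=F_{k-1}/a_k .$$
Whatever the $b_i$ are, we have $\|Q_k\|_{10^k}\le1/2$. Therefore
\begin{equation}\label{power}
\|Q_k^j\star\phi\|\le e^{10^k}2^{-j}\|\phi\|\qquad(j\ge0,\ \phi\in X).
\end{equation}
Since $Q_{k+1}=(a_k/a_{k+1})(Q_k-b_k)$, it follows that
\begin{equation}\label{next}
\sum_{j\ge1}\|Q_{k+1}^j\star\phi\|\le
4e^{10^{k+1}}\|(Q_k-b_k)\star\phi\|.
\end{equation}

\begin{lem}\label{induction}
One can choose the $b_k$, and functions $\phi_k\in X$ each vanishing for
all but finitely many $t$, so that $|\phi_0|=1$ on $[0,1]\times\{0\}$
and, for $k\ge1$,
$$\sup_{\Pb}|\hat b_k|\le\varepsilon10^{-k},\qquad
\|\phi_k-\phi_{k-1}\|\le3^{-k},$$
\begin{equation}\label{hyp}
\sum_{j\ge1}\|Q_k^j\star\phi_{k-1}\|\le3^{-k}.
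\end{equation}
\end{lem}

\begin{proof}
Let $\phi_0(s,t)=e^{iys}$ on $[0,1]\times\{0\}$, and let $\phi_0=0$
elsewhere. The measure $Q_1^j$ is the sum of a point mass $5^{-j}$ at the
origin and an integrable function of $s$. By the Riemann--Lebesgue lemma,
$\|Q_1^j\star\phi_0\|\to5^{-j}$ as $y\to\infty$. By \eqref{power} and
dominated convergence, the sum in \eqref{hyp} for $k=1$ tends to $1/4$.
We fix $y$ so large that it is at most $1/3$.

Suppose that $b_1,\dots,b_{k-1}$ and $\phi_{k-1}$ have been chosen, and
that \eqref{hyp} holds. Put $\psi_j=Q_k^j\star\phi_{k-1}$. Take $J$ and
$\eta\le\varepsilon10^{-k}$, to be fixed below, and let $b$ and $\xi_j$
be given by Lemma \ref{chain}. Choose an integer $L$ such that
$\psi_0,\dots,\psi_{J+1}$ vanish for $|t|\ge L/2$. Let $b_k$ be the image
of $b$ under $t\mapsto Lt$, and write
$$(\psi\diamond\xi)(s,t)=\sum_m\xi(m)\psi(s,t-Lm).$$
The translates in this sum have disjoint supports when $\psi=\psi_j$ and
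$j\le J+1$. Hence
$\|\psi_j\diamond\xi\|\le\|\psi_j\|\,\|\xi\|_\infty$ for these $j$.
Moreover,
$$Q_k\star(\psi_j\diamond\xi)=\psi_{j+1}\diamond\xi,\qquad
b_k\star(\psi_j\diamond\xi)=\psi_j\diamond(b\star\xi).$$
Define
$$\phi_k=\sum_{j=0}^J\psi_j\diamond\xi_j .$$
The term $j=0$ is $\phi_{k-1}$, so $\|\phi_k-\phi_{k-1}\|\le3^{-k}$ by
\eqref{hyp}. Also
$$(Q_k-b_k)\star\phi_k=\psi_{J+1}\diamond\xi_J-
\sum_{j=0}^J\psi_j\diamond(b\star\xi_j-\xi_{j-1}).$$
The norm of this function is at most
$\|\psi_{J+1}\|+\eta\sum_{j\ge0}\|\psi_j\|$, which is arbitrarily small
when $J$ is large and $\eta$ is small. The constant in \eqref{next} does
not depend on these choices. So we can fix $J$ and $\eta$ in such a way
that \eqref{hyp} holds with $k+1$ in place of $k$.
\end{proof}

\subsection{Conclusion}

The functions $\phi_k$ converge in $X$ to a function $\phi$ with
$\|\phi-\phi_0\|\le1/2$. The measures $F_k$ converge in
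$L^1(\R_+\times\Z_+)$ to a measure $F$. By \eqref{hyp},
$F_{k-1}\star\phi_{k-1}=a_k\star(Q_k\star\phi_{k-1})\to0$, and therefore
$F\star\phi=0$. On $\Pb^2$ we have $|a_k/a_0|\le5^k$, so
$$|(1+z)F(z,w)-1|\le\sum_{k\ge1}5^k\varepsilon10^{-k}=\varepsilon .$$

Let $f\in L^1(\R_+^n)$ be the function with Laplace transform
$$\hat f(z)=F(z_1,z_2)\prod_{j=2}^n(1+z_j)^{-1},$$
and put $\Phi(t)=\phi(t_1,\lfloor t_2\rfloor)$ for $t\in\R_+^n$. The
measure $F$ is carried by $\R_+\times\Z_+$, so the relation
$F\star\phi=0$ gives
$$\int_{\R_+^n}\Phi(s+t)f(t)\,dt=0\qquad(s\in\R_+^n).$$
The function $\Phi$ is bounded, and $|\Phi|\ge1/2$ on $[0,1)^n$. Thus $f$
is not complete. The required estimate for $\hat f$ holds, and it implies
(a) and, by Lemma \ref{support}, also (b). \qed

\section{Proof of Theorem \ref{face}}

We return to the notation of Section 2. To localize a function of $\cP$
in one variable, we need an operator that keeps the real part
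nonnegative. It must also be complex linear, so that the dependence on
the other variables stays holomorphic.

\subsection{A localization operator in one variable}

Let $0<\delta\le1/2$. Take $\chi\in C^\infty(\C)$ with $0\le\chi\le1$,
equal to $1$ near the point $1$ and supported in $\{|z-1|\le\delta\}$.
Put
$$\tilde\chi=\chi+\frac{1-|z|^2}{z}\,\bar\partial\chi,
\qquad\text{so that}\qquad
\bar\partial\tilde\chi=\frac{1-|z|^2}{z}\,\bar\partial^2\chi .$$
For $g$ holomorphic in $\D$ with $v=\re g\ge0$, define
\begin{equation}\label{L}
Lg(z)=\tilde\chi(z)\big(g(z)-g(0)\big)-\frac{(1+z)^2}{\pi}\int_\D
\frac{(g(\lambda)-g(0))\,\bar\partial\tilde\chi(\lambda)}
{(1+\lambda)^2(z-\lambda)}\,dA(\lambda),
\end{equation}
where $dA$ is area measure. Finally let $\beta(z)=(1+z)/2$ and
$b=\re\beta$. On $\Db$ we have $|\beta|^2\le b\le1$.

\begin{lem}\label{U}
There is $c\in(0,1]$, depending only on $\chi$, such that
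$Ug=g(0)+cLg$ is holomorphic in $\D$ and satisfies
\begin{gather}
c\chi v+(1-b)v(0)\le\re Ug\le\chi v+2v(0),\label{U1}\\
|Ug-g(0)|\le b\,v(0)\qquad\text{where }\chi=0.\label{U2}
\end{gather}
When it acts in any one of the $n$ variables, $U$ maps $\cP$ into $\cP$,
and these inequalities hold throughout $\Omega$.
\end{lem}

\begin{proof}
The Herglotz representation gives
\begin{equation}\label{cara}
|g(\lambda)-g(0)|\le\frac{2v(0)}{1-|\lambda|}.
\end{equation}
Hence the numerator in the integral \eqref{L} is bounded by $Cv(0)$, and
so is $(\tilde\chi-\chi)(g-g(0))$. Applying $\bar\partial$ to \eqref{L}
shows that $Lg$ is holomorphic. Since $b\ge3/4$ on the support of $\chi$,
we also get
$$|Lg-\chi\,(g-g(0))|\le C_1b\,v(0),\qquad \chi\le2b .$$
Now \eqref{U1} and \eqref{U2} follow, with $c=1/(C_1+2)$.

Let $H\in\cP$, and let $U$ act in the first variable. If
$(z_1,z')\in\Omega$, then $\D\times\{z'\}\subset\Omega$, and
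$H(\cdot,z')$ is holomorphic in $\D$ with nonnegative real part. So
\eqref{L} defines $UH$ at $(z_1,z')$, also when $|z_1|=1$. By
\eqref{cara}, the numerator in \eqref{L} is bounded locally uniformly in
$z'$. For fixed $\lambda$ it is continuous in $z'$, and holomorphic for
$z'\in\D^{n-1}$. Therefore $UH$ is continuous on $\Omega$ and holomorphic
in $\D^n$. The inequalities extend to $\Omega$ by continuity.
\end{proof}

For $\xi\in\T$ and $0\le r<1$, let $\varphi(z)=\xi(z+r)/(1+rz)$, and put
$$U^{\xi,r}g=\big(U(g\circ\varphi)\big)\circ\varphi^{-1}.$$
Lemma \ref{U} holds for $U^{\xi,r}$ with the same constant $c$, provided
that the point $0$ is replaced by $r\xi$, and $\chi$ and $\beta$ are
replaced by $\chi^{\xi,r}=\chi\circ\varphi^{-1}$ and
$$\beta^{\xi,r}(z)=\beta\circ\varphi^{-1}(z)=
\frac{(1-r)(1+\bar\xi z)}{2(1-r\bar\xi z)} .$$
For fixed $z\in\Db\setminus\{\xi\}$ and $r\to1$, we have
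\begin{equation}\label{small}
\beta^{\xi,r}(z)=O(1-r),\qquad\text{and eventually}\quad
\chi^{\xi,r}(z)=0 .
\end{equation}

\subsection{Localization in the variables $w$}

\begin{lem}\label{H}
Under the hypotheses of Theorem \ref{face}, there are $H\in\cP$ and a
neighborhood $W$ of $w^0$ such that $u\le\re H$ on
$\Omega\cap(\Db^S\times W)$ and
$$M_r:=\sup\{\re H(r\zeta,w):\ (r\zeta,w)\in\Omega\}
=o\Big(\frac1{1-r}\Big)\qquad(r\to1).$$
\end{lem}

\begin{proof}
Choose $\delta$ so small that $f(0,w)\ne0$ whenever $w\in\Db^{S^c}$ and
$|w_i-w_i^0|\le\delta$ for all $i\notin S$. Then $f(0,w)\ne0$ on the
compact set
$$\Gamma=\prod_{i\notin S}\Big(\{0\}\cup
\{w_i\in\Db:\ |w_i-w_i^0|\le\delta\}\Big).$$
The functions $w\mapsto\frac{1-r}{1+r}u(r\zeta,w)$ are continuous on
$\Gamma$. They are nonincreasing in $r$ by Harnack's inequality, and they
tend to zero by \eqref{radial}. By Dini's theorem the convergence is
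uniform on $\Gamma$.

For each $i\notin S$, apply to $h$ the following operator in the variable
$w_i$: the operator $U^{w_i^0,0}$ if $|w_i^0|=1$, and evaluation at
$w_i=0$ if $|w_i^0|<1$. Let $H_0\in\cP$ be the result of all these
operations. The lower bound in \eqref{U1} in the first case, and
Harnack's inequality in the second, give $\re H_0\ge c_0u$ on
$\Omega\cap(\Db^S\times W)$ for some $c_0>0$ and some neighborhood $W$ of
$w^0$. The upper bound in \eqref{U1} gives
$$\re H_0(r\zeta,w)\le3^n\max_{w'\in\Gamma}u(r\zeta,w')$$
whenever $(r\zeta,w)\in\Omega$. So $H=H_0/c_0$ has the required
properties.
\end{proof}

\subsection{Conclusion}

We may assume that $S=\{1,\dots,m\}$. For $j\le m$, let $U_j$ denote
$U^{\zeta_j,r}$ acting in the variable $z_j$, and put
$$\chi_j=\chi^{\zeta_j,r}(z_j),\qquad
\beta_j=\beta^{\zeta_j,r}(z_j),\qquad b_j=\re\beta_j .$$
With $H$, $W$ and $M_r$ as in Lemma \ref{H}, define
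$$V_r(z,w)=c^{-m}\Big(U_m\cdots U_1H(z,w)-H(r\zeta,w)
+M_r\sum_{j=1}^m\beta_j\Big).$$
Iterate the lower bound in \eqref{U1} and discard the mixed terms, which
are nonnegative. This gives
$$\re U_m\cdots U_1H(z,w)\ge c^m\Big(\prod_j\chi_j\Big)\re H(z,w)
+\Big(\prod_j(1-b_j)\Big)\re H(r\zeta,w).$$
Since $\prod(1-b_j)\ge1-\sum b_j$ and $\re H(r\zeta,w)\le M_r$, we obtain
$$\re V_r\ge\Big(\prod_j\chi_j\Big)\re H\ge0\qquad\text{on }\Omega .$$
Thus $V_r\in\cP$. Assertion (1) holds for any open neighborhood $N_r$ of
$\zeta$ on which $\prod\chi_j=1$.

Now fix $(z,w)\in\Omega$ with $z_j\ne\zeta_j$ for all $j\le m$. By
\eqref{small}, all the $\chi_j$ vanish at this point when $r$ is close to
$1$. For $0\le l\le m$, put
$$y_l=(U_l\cdots U_1H)(z_1,\dots,z_l,r\zeta_{l+1},\dots,r\zeta_m,w).$$
Then $y_0=H(r\zeta,w)$, and \eqref{U2} gives
$|y_l-y_{l-1}|\le b_l\re y_{l-1}$. By induction, $\re y_l\le2^lM_r$.
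Hence, by \eqref{small} and Lemma \ref{H},
$$|V_r(z,w)|\le c^{-m}(2^m+1)M_r\sum_{j=1}^m|\beta_j|
=O\big((1-r)M_r\big)\longrightarrow0 .$$
This is assertion (2), and Theorem \ref{face} is proved. \qed

\end{document}
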